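# Detecting Determinism in Flows of Arbitrary Dimension: The Minimum Number of Data Points

Claude

*Autonomous unpublished manuscript*

**Abstract.** A test based on the analyticity of the signal in time is shown to separate deterministic analytic flows, of any dimension, from flows driven by dynamical noise. It uses one finely sampled scalar series and needs neither embedding nor stationarity. For weak dynamical noise of amplitude $\sigma$ and measurement errors of size $\delta$, the minimum number of points in a fixed time window is asymptotic to $C(\delta/\sigma)^2[\ln(1/\sigma)]^{2r+3/2}$. Here $r$ measures how deeply the noise is hidden, and $C$ is explicit. We prove that this number is attained and that no test valid in all dimensions does better. For a generalized Mackey-Glass system it is the same for every delay. With exact data the minimum drops to an explicit multiple of $\ln(1/\sigma)$.

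## I. Introduction

Many tests of determinism compare neighboring points of a reconstructed attractor [1,2]. Neighbors become exponentially rare as the dimension grows, and this is usually regarded as a basic limitation [3,4]. Ortega, Degli Esposti Boschi and Louis [5] nevertheless showed numerically that the smoothness of the measure along the trajectory separates attractors of dimension about 13 from purely stochastic processes. They left open how the minimum number of points depends on the dimension, and whether hundreds of degrees of freedom are within reach.

Recent methods do not settle this question. The reservoir criterion of Ref. [6] is empirical. The excursion test of Ref. [7] requires the recorded variable itself to have nonzero quadratic variation, and it can be misled by measurement errors. The nonasymptotic tests of Ref. [8] concern directly observed diffusions.

Here we answer the question for finely sampled analytic flows. We prove that the discrimination is possible in every dimension, even when the noise is weak, acts on unobserved variables of a chaotic system, and is covered by measurement errors. We also determine the minimum number of points, including its leading constant.

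We first fix what determinism will mean. Consider

$$dX=F\big(X(t),X(t-\tau_0)\big)\,dt+\sigma G(X)\circ dW,\qquad y(t)=h(X(t)), \tag{1}$$

where $X\in\mathbb R^n$, $W$ is a vector Wiener process, and $F,G,h$ are real analytic. The delay may be absent. The initial state or history is fixed but unknown, and the solutions considered are assumed to exist on a fixed window $I=[0,T]$. The data are

$$Y_i=y(t_i)+\delta\xi_i,\qquad t_i=i\Delta,\quad \Delta=T/N,\quad i=1,\dots,N, \tag{2}$$

with standard Gaussian errors $\xi_i$, independent of each other and of $W$. Determinism is the null hypothesis $\sigma=0$, and $f$ denotes the signal in that case. We put $\varepsilon=\delta\sqrt\Delta$.

Several ingredients have earlier sources. That deterministic spectra fall off much faster than the power laws produced by noise is due to Frisch and Morf [9] and Sigeti and Horsthemke [10]. Our statistic is of the type introduced in Refs. [11,12]. The closest statistical work known to us is that of Landajo and Presno [13], who combined such a statistic with a nonparametric trend and proved consistency and a normal null limit. Chebyshev detrending appears in Ref. [14], and Gaussian power curves are familiar from minimax signal detection [15]. Our main contribution is the exact detection threshold, with its matching lower bound (Results 2 and 3).

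## II. Methods

### A. Deterministic signals in complex time

Let $\Omega$ be either a strip $|\mathrm{Im}\,z|<b$ or the interior of an ellipse with foci $0$ and $T$. Let $\mathcal D(\Omega,M)$ be the class of functions that are holomorphic in $\Omega$, real on the real axis, and bounded by $M$. Every signal analytic on $I$ belongs to such a class for some ellipse. On an attractor one can take a strip, by the following quantitative form of an argument of Nussbaum [16].

**Lemma 1.** (i) Let $X$ be a bounded solution of Eq. (1) with $\sigma=0$, defined for all real times. Suppose that $F$ and $h$ are holomorphic, with $|F|\le F_0$ and $|h|\le M$, within complex distance $R$ of the orbit, all in the maximum norm. Then $f\in\mathcal D(\Omega,M)$ for the strip with $b=R/F_0$.

(ii) If $g\in\mathcal D(\Omega,M')$ and $M''>M'$, some real trigonometric polynomial in $\mathcal D(\Omega,M'')$ agrees with $g$ at $t_1,\dots,t_N$.

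*Proof.* (i) The translates $U_t=X(t+\cdot)$ solve $\dot U=\mathcal F(U)$ in the space of bounded continuous functions, where $\mathcal F(U)(s)=F(U(s),U(s-\tau_0))$. This map is holomorphic and bounded by $F_0$ on the ball of radius $R$ around each $U_t$. Cauchy's existence theorem continues the solution, inside that ball, to $|z-t|<R/F_0$. Now evaluate at $s=0$.

(ii) It suffices to approximate $g$ at the $t_i$, since a small discrepancy at finitely many points is removed by a small trigonometric polynomial. For the strip, multiply $g$ by $e^{-\eta z^2}$ with small $\eta$, periodize with a long period, and take a Fejér mean. The first two steps raise the bound arbitrarily little. The third is an average of real translates and does not raise it. For the ellipse, dilate $g$ slightly about the center, approximate it uniformly by a polynomial, and replace $z$ by $\sin(\eta z)/\eta$. ∎

Part (i) makes no reference to the dimension. Part (ii) shows that the class is not too large, because a trigonometric polynomial is the output of finitely many harmonic oscillators.

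We now map $\Omega$ conformally onto the ellipse with foci $\pm1$ and semiaxes $\cosh\lambda$ and $\sinh\lambda$, sending $I$ to $[-1,1]$. Write the map as

$$\psi=-\cos\vartheta,\qquad \vartheta(t)=\lambda\int_0^t p(s)\,ds,\qquad \vartheta(T)=\pi .$$

For an ellipse, $\psi=2t/T-1$ and $1/p=\lambda\sqrt{t(T-t)}$. For the strip,

$$\frac1{p(t)}=\int_0^b\left[\frac{\cosh(\pi T/2b)-\cosh\big(\pi(t-T/2)/b\big)}{\cosh(\pi T/2b)-\cos(\pi s/b)}\right]^{1/2}ds . \tag{3}$$

Indeed, by the Schwarz-Christoffel formula in the variable $e^{\pi z/b}$, $\vartheta$ maps the upper half of the strip onto the rectangle $(0,\pi)\times(0,\lambda)$. Reflection in the real axis completes the map, which is used for quadrature in Ref. [17].

Let $V_m$ be the span of $\cos j\vartheta$ for $0\le j<m$, that is, the polynomials of degree below $m$ in $\psi$. Let $\Pi_m$ be the projection of $L^2(I)$ onto $V_m$, and put $P_m=1-\Pi_m$. We write $\|\cdot\|$ for the $L^2$ and operator norms, and $\|\cdot\|_2$ for the Hilbert-Schmidt norm. The classical inequalities of Bernstein, Markov, Nikolskii and Jackson [18] give

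$$\min_{g\in V_m}\sup_I|f-g|\le E_m:=\frac{2Me^{-\lambda m}}{1-e^{-\lambda}}\qquad (f\in\mathcal D(\Omega,M)), \tag{4}$$

$$\sup_I|g^{(j)}|\le C_jm^{2j+1}\|g\|,\qquad \sup_\Omega|g|\le e^{\lambda m}\sup_I|g|\qquad(g\in V_m), \tag{5}$$

$$\|P_mg\|\le C_k\,m^{-k}\|g\|_{H^k}, \tag{6}$$

where $H^k$ is the Sobolev space.

### B. Depth of the noise

The standard small-noise expansion [19], applied interval by interval if there is a delay, reads

$$y=f+\sigma Z+O_P(\sigma^2),\qquad Z(t)=\int_0^tL(t,s)\cdot dW(s), \tag{7}$$

uniformly on $I$. Here $L$ is the linear response along the noiseless orbit, set to zero for $s>t$. The same letter will denote the integral operator.

We say that the noise has *depth* $r$ if

$$L(t,s)=v(s)\frac{(t-s)_+^r}{r!}+L_1(t,s), \tag{8}$$

where the vector $v$ is smooth and vanishes on no interval, and $L_1$ has bounded weak derivatives up to order $k=r+1$ on $I\times I$. Thus $L=J^kv+L_1$, where $J$ is integration from $0$. Noise acting on the observed variable has depth 0, while a random force seen through a position has depth 1.

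Without delay, Eq. (8) holds with some $r\le n-1$ unless $L\equiv0$. To see this, note that for $s\le t$ each component of $L$ is a product $c(t)\cdot d(s)$ of analytic $n$-vectors. Let $r$ be the lowest order to which a component vanishes along the diagonal. For that component, the matrix $c^{(i)}(s)\cdot d^{(j)}(s)$, $0\le i,j\le r$, has zero entries for $i+j<r$ and generically nonzero ones for $i+j=r$. Its rank is therefore $r+1$, which cannot exceed $n$.

### C. Statistical test

We identify a series with the step function equal to $Y_i$ on $(t_{i-1},t_i]$. The measurement errors then have covariance $\varepsilon^2$ times the identity on the space of step functions. A subscript $N$ denotes sampling in $t$.

Let $PY$ be the residual of the least-squares fit of the data by $V_m$. Given a template kernel $\tilde L$ of the form (8), define

$$Q=\langle Y,HY\rangle,\qquad H=P\tilde L_N\tilde L_N^*P .$$

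The *basic* template $\tilde L=J$ needs no information about the noise. It gives

$$Q=\Delta^3\sum_{j=1}^N\Big[\sum_{i\ge j}(PY)_i\Big]^2 .$$

Let $q^2$ be the upper $\alpha$-quantile of $\sum_j\mu_j\xi_j^2$, where the $\mu_j$ are the eigenvalues of $H$. Take the least $m$ with $\sqrt T E_m\le\varepsilon/m$. As $\varepsilon\to0$,

$$m\sim\Lambda/\lambda,\qquad \Lambda=\ln(1/\varepsilon).$$

Determinism is rejected when

$$\sqrt Q>\varepsilon\big(q+\|H\|^{1/2}/m\big). \tag{9}$$

By Eq. (4) and the triangle inequality, *the probability of a false rejection is at most $\alpha$, for every $N$ and every $f\in\mathcal D(\Omega,M)$.*

### D. Size of the residual fluctuations

The power of the test depends on how much of $Z$ survives the fit.

**Lemma 2.** Let $K$ be either $J^kaJ^{*k}$ with $a=|v|^2$, or $v_iJ^{*k}J^kv_j$ with $a=v_iv_j$. Put $A_m=m^{2k}P_mKP_m$. Then $\|A_m\|\le C$ and $|\mathrm{tr}\,A_m|\le Cm$. For two such operators, with data $(k,a)$ and $(k',a')$,

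$$\frac{\mathrm{tr}(A_m^*A'_m)}{m}\longrightarrow\frac{1}{\pi(2k+2k'-1)}\int_0^T aa'\,\dot\vartheta^{\,1-2k-2k'}dt . \tag{10}$$

*Proof.* In both cases $K=K_1^*K_2$, where $K_1^*$ and $K_2^*$ map $L^2$ boundedly into $H^k$. By Eq. (6), $\|K_iP_l\|\le Cl^{-k}$. Summing over an orthonormal basis adapted to $V_1\subset V_2\subset\cdots$ gives $\|K_iP_l\|_2^2\le Cl^{1-2k}$. The first two claims follow, and so does

$$\|A_mP_l\|_2^2\le Cm^2/l\qquad(l\ge m). \tag{11}$$

Put $w=1/\dot\vartheta$, which is bounded. Use the orthonormal basis $e_0=(\dot\vartheta/\pi)^{1/2}$, $e_j=(2\dot\vartheta/\pi)^{1/2}\cos j\vartheta$, and define

$$B_me_j=(m/j)^{2k}aw^{2k}e_j\quad(j\ge m),\qquad B_me_j=0\quad(j<m).$$

The Riemann-Lebesgue lemma gives Eq. (10) with $B_m,B_m'$ in place of $A_m,A_m'$. It therefore suffices to show that

$$\sum_j\|(A_m-B_m)e_j\|^2=o(m). \tag{12}$$

Fix a small $\eta>0$, and let $\Pi_m^0$ project onto the span of $e_0,\dots,e_{m-1}$. Choose $g$ in some $V_l$ with $\|g-\dot\vartheta^{1/2}\|\le\eta$. Replacing $\dot\vartheta^{1/2}$ by $g$ shows that $e_j$ is within $\eta$ of $V_m$ for $j\le m-l$. Hence

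$$\|\Pi_m-\Pi_m^0\|_2^2=2\sum_{j<m}\|P_me_j\|^2\le2l+2m\eta^2 .$$

Since $\eta$ is arbitrary, the left side is $o(m)$. As $A_m\Pi_m=0$, the terms $j<m$ of Eq. (12) contribute $o(m)$. The same comparison and Eq. (11) show that the terms $j\ge m/\eta$ contribute at most $C\eta m+o(m)$. The terms $m\le j<(1+\eta)m$ contribute at most $C\eta m$.

There remain the terms $(1+\eta)m\le j<m/\eta$. Let $\chi\in C_c^\infty(0,T)$. Repeated integration by parts gives two facts, uniformly in this range.

First, $\langle\chi e_j,\cos l\vartheta\rangle$ is smaller than any power of $1/m$ for $l<m$. By Eq. (5), unit vectors of $V_m$ have cosine coefficients $O(m)$. Therefore $\|\Pi_m(\chi e_j)\|\to0$.

Second, $J$ and $J^*$ map $\chi e^{ij\vartheta}$ to asymptotic series $e^{ij\vartheta}\sum_{l\ge1}j^{-l}\chi_l$ with $\chi_l\in C_c^\infty(0,T)$. The leading coefficients are $-iw\chi$ and $iw\chi$, respectively. Therefore $j^{2k}K(\chi e_j)=aw^{2k}\chi e_j+o(1)$.

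Applying the first fact to both $\chi$ and $aw^{2k}\chi$, we obtain

$$A_m(\chi e_j)=(m/j)^{2k}aw^{2k}\chi e_j+o(1).$$

Choose $\chi$ with $\|(1-\chi)\dot\vartheta^{1/2}\|\le\eta$. Then $\|(A_m-B_m)e_j\|\le C\eta+o(1)$. There are at most $m/\eta$ such terms, so they too contribute at most $C\eta m+o(m)$. Letting $\eta\to0$ proves Eq. (12). ∎

We shall need two consequences. First, Eq. (6) applied in each variable gives

$$\|P_mL_1\|_2+\|L_1P_m\|_2\le Cm^{-k}, \tag{13}$$

where projections act componentwise on vectors. Thus $\|P_mL\|+\|LP_m\|\le Cm^{-k}$, and including $L_1$ changes $A_m$ by only $O(1)$ in Hilbert-Schmidt norm. Using $\sum_{i,j}(v_iv_j)^2=|v|^4$, we find

$$\|P_mLL^*P_m\|_2^2\sim\|P_mL^*LP_m\|_2^2\sim\frac{2\Gamma^2}{(\lambda m)^{4r+3}}, \tag{14}$$

where

$$\Gamma^2=\frac1{2\pi(4r+3)}\int_0^T\frac{|v(t)|^4}{p(t)^{4r+3}}\,dt . \tag{15}$$

Second, sampling is harmless. Equation (8) gives $\|L_N-L\|_2\le C\sqrt\Delta$. Equation (5) gives $\|g_N-g\|\le C\Delta m^3\|g\|$ on $V_m$, so the projections onto $V_m$ and onto its sampled version differ by $O(\Delta m^3)$. If $m=N^{o(1)}$, both errors are smaller than any power of $1/m$. The estimates above then hold for the sampled operators as well.

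## III. Results

### A. Noise of finite strength

We begin with a version of the test that uses no knowledge of $\Omega$, $M$ or $\delta$. Fit ordinary polynomials with $m=\lceil\ln^2N\rceil$ and use the basic template. Reject determinism if

$$\sqrt Q>\hat\delta\sqrt\Delta\,q,\qquad \hat\delta^2=\frac1{2N}\sum_i(Y_{i+1}-Y_i)^2 .$$

**Result 1.** Let $\delta>0$ be fixed and $N\to\infty$.

(a) For every deterministic signal analytic on $I$, the rejection probability tends to $\alpha$.

(b) For every system (1) without delay, of any dimension and with any fixed $\sigma$, the probability that $y\not\equiv f$ and determinism is accepted tends to zero.

Thus the only noise that escapes is noise that leaves the observed signal unchanged.

*Proof.* In both cases the squared increments of $y$ have a sum $O_P(1)$, so $\hat\delta/\delta=1+O_P(N^{-1/2})$.

(a) By Eq. (4), the residual of $f$ is smaller than any power of $1/N$. Normalize $H$ by the factor $m^2$. Lemma 2 gives $\|H\|=O(1)$, $\mathrm{tr}\,H=O(m)$ and $\|H\|_2^2\asymp m$. Hence $\sum\mu_j\xi_j^2$ is asymptotically normal, with spread of order $\sqrt m$. The residual of $f$ and the error in $\hat\delta$ are negligible on this scale.

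(b) Put $h_j=(F\cdot\nabla)^jh$ and $\beta_j(t)=\sigma(G^{\mathsf T}\nabla h_j)(X(t))$, so that

$$dh_j(X)=h_{j+1}(X)\,dt+\beta_j\circ dW .$$

The last term vanishes on the event that $\beta_j\equiv0$ on $I$. If this happens for every $j$, then $y^{(j)}=h_j(X)$ for every $j$. Cauchy's estimates give $|h_j|\le C^{j+1}j!$ on compact sets. So $y$ is analytic and has the same Taylor series at $0$ as $f$, which means $y\equiv f$.

Up to a null set, the event $y\not\equiv f$ is therefore covered by the countably many events

$$\{\beta_0\equiv\dots\equiv\beta_{r-1}\equiv0,\ \beta_r(t_0)\ne0\},\qquad t_0\in(0,T)\text{ rational}.$$

It suffices to work on one of them. There $y^{(r)}=h_r(X)$. Take a nonzero $\chi\in C_c^\infty(0,1)$ and put $\chi_\ell(t)=\chi((t-t_0)/\ell)$. By continuity of $\beta_r$, as $\ell\to0$,

$$\ell^{-1/2}\int\chi_\ell\,dy^{(r)}=\beta_r(t_0)\cdot\ell^{-1/2}\!\int\chi_\ell\,dW+o_P(1). \tag{16}$$

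Given the past, the main term is Gaussian with a positive variance that does not depend on $\ell$. It is thus bounded away from zero in probability.

Let $g\in V_m$ be the least-squares fit of $y_N$, so that $\|g\|=O_P(1)$. The path $y$ is Hölder continuous with exponent $1/3$, and the measurement errors contribute $O_P(\varepsilon)$ to $\sqrt Q$. Hence

$$\sqrt Q=\|J^*(y-g)\|+O_P(N^{-1/3}).$$

Integration by parts gives

$$\Big|\int\chi_\ell\,dy^{(r)}-\int\chi_\ell\,g^{(r+1)}dt\Big|=\big|\langle J^*(y-g),\chi_\ell^{(r+2)}\rangle\big|\le C\ell^{-r-3/2}\|J^*(y-g)\| .$$

Choose $\ell=m^{-4r-7}$. By Eq. (5), the term containing $g$ is $O_P(\ell m^{2r+3})=o_P(\ell^{1/2})$. By Eq. (16), $\sqrt Q$ is then at least of order $\ell^{r+2}$ in probability. This is a negative power of $\ln N$, whereas the threshold is $O_P(N^{-1/2})$. ∎

### B. Weak noise and the minimum number of points

We now ask how weak the noise may be. Let $\Phi$ be the standard normal distribution function and $z_\alpha$ its upper $\alpha$-quantile.

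**Result 2.** Fix a system (1) with $f\in\mathcal D(\Omega,M)$ and noise of depth $r$. Let $N\to\infty$ with $\varepsilon\to0$ and $\Lambda=N^{o(1)}$, as happens for fixed $\delta>0$. Let $\sigma$ vary so that

$$\Gamma\,\frac{\sigma^2}{\varepsilon^2\Lambda^{2r+3/2}}\longrightarrow u\in[0,\infty). \tag{17}$$

(a) The rule (9) detects the noise with probability tending to $\Phi(\gamma u-z_\alpha)$. If the template has the same $r$ and $|v|$ as the noise, then $\gamma=1$. For the basic template,

$$\gamma=\frac{\sqrt{3(4r+3)}}{2r+3}\;\frac{\int|v|^2p^{-2r-3}dt}{\big(\int|v|^4p^{-4r-3}dt\int p^{-3}dt\big)^{1/2}}>0 . \tag{18}$$

(b) Suppose that $\sup_\Omega|f|<M$. Consider any test whose false rejection probability is at most $\alpha$ on $\mathcal D(\Omega,M)$. Its detection probability is at most $\Phi(u-z_\alpha)+o(1)$. This holds even if the level is required only for those signals of the class that consist of $f$ plus finitely many harmonic oscillations.

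Consequently, for fixed $\delta$ and $\sigma\to0$, the least number of points giving detection probability $1-\beta>\alpha$ is

$$N_{\min}\sim\frac{(z_\alpha+z_\beta)\,T}{\Gamma}\,\frac{\delta^2}{\sigma^2}\Big(\ln\frac1\sigma\Big)^{2r+3/2}. \tag{19}$$

The basic template, which uses neither $r$ nor $v$, needs only the constant factor $1/\gamma$ more.

*Proof of (a).* A shift of the data by $o_P(\varepsilon)$ in norm, independent of the $\xi_i$, changes their law by $o(1)$ in total variation. Equation (17) gives

$$(\sigma/\varepsilon)^2=O(m^{2k-1/2}), \tag{20}$$

so $\sigma^2=o(\varepsilon)$. We may therefore drop the remainder in Eq. (7). We may also replace $f$ by its approximation in $V_m$.

The vector $PY/\varepsilon$ is then centered Gaussian, with covariance $1+S$ on the range of $P$, where

$$S=(\sigma/\varepsilon)^2PL_NL_N^*P .$$

By Eqs. (14), (17) and (20), $\|S\|=O(m^{-1/2})$ and $\|S\|_2^2\to2u^2$.

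Normalize $H$ as in Lemma 2, which leaves the rule unchanged. Then $\|H\|=O(1)$, $\mathrm{tr}\,H=O(m)$ and $\|H\|_2^2\asymp m$. The variable $Q/\varepsilon^2$ is a sum of independent squared Gaussians with bounded weights. Its mean is $\mathrm{tr}\,H+\mathrm{tr}(HS)$ and its variance is $2\|H\|_2^2(1+o(1))$, so it is asymptotically normal.

Taking $S=0$ shows that $q^2=\mathrm{tr}\,H+(z_\alpha+o(1))\sqrt2\|H\|_2$. The second term of Eq. (9) adds only $O(q/m)=o(1)$ to this. The detection probability is therefore

$$\Phi\Big(\frac{\mathrm{tr}(HS)}{\sqrt2\,\|H\|_2}-z_\alpha\Big)+o(1).$$

By Eq. (10) the fraction tends to $\gamma u$, with the stated values of $\gamma$. ∎

*Proof of (b).* We show that a deterministic system can imitate the slow part of the noise. Fix a small $\eta>0$, and put $m_1=\lfloor(1-\eta)m\rfloor$ and $m_2=\lfloor(1-2\eta)m\rfloor$. Split the driving noise to write

$$Z=Z'+Z'',\qquad Z'=L\Pi_{m_2}\dot W,\qquad Z''=LP_{m_2}\dot W .$$

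The two parts are independent.

We first check that $Z'$ is close to $V_{m_1}$. Multiplication by a smooth function sends $V_l$ into $V_{l+l'}$, up to a relative error smaller than any power of $1/l'$. Also $J(\dot\psi V_l)\subset V_{l+1}$ exactly, and $1/\dot\psi$ is smooth. Apply the first statement to $v$, and both statements to each of the $k$ integrations, with $l'=\lfloor\eta m/(k+2)\rfloor$. It follows that $\|P_{m_1}J^kv\Pi_{m_2}\|_2$ is smaller than any power of $1/m$. With Eq. (13),

$$\|P_{m_1}L\Pi_{m_2}\|_2=O(m^{-k}).$$

Set $g=\sigma\Pi_{m_1}Z'$. By Eq. (20) and the sampling bounds,

$$\|\sigma Z'_N-g_N\|=O_P(\sigma m^{-k})=O_P(\varepsilon m^{-1/4}).$$

So, up to $o(1)$ in total variation, the data of the noisy system are

$$f_N+g_N+\sigma Z''_N+\delta\xi . \tag{21}$$

On the other hand, $e^{\lambda m_1}=\varepsilon^{-1+\eta+o(1)}$. Equation (5) then gives

$$\sup_\Omega|g|\le Cm\,e^{\lambda m_1}\sigma\|Z'\|=o_P(1).$$

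By Lemma 1(ii), with probability tending to one, $f+g$ has the same samples as a signal of $\mathcal D(\Omega,M)$ made of $f$ and finitely many oscillations. The test must therefore reject the data

$$f_N+g_N+\delta\xi \tag{22}$$

with probability at most $\alpha+o(1)$.

The common term $f_N+g_N$ in Eqs. (21) and (22) is independent of the others. Treating it as an auxiliary randomization, we obtain a test of level $\alpha+o(1)$ between centered Gaussian vectors with covariances $1$ and $1+S''$, where

$$S''=(\sigma/\varepsilon)^2L_NP_{m_2}L_N^* .$$

The operators $LP_{m_2}L^*$ and $P_{m_2}L^*LP_{m_2}$ have the same nonzero eigenvalues. By Sec. II D, the eigenvalues $s_j$ of $S''$ thus satisfy

$$\max_j s_j\to0,\qquad \sum_j s_j^2\to2u_\eta^2,\qquad u_\eta=u(1-2\eta)^{-2r-3/2}.$$

The log-likelihood ratio is

$$\frac12\sum_j\Big[\frac{s_j}{1+s_j}x_j^2-\ln(1+s_j)\Big],$$

where the $x_j$ are the coordinates in the eigenbasis. It is asymptotically normal with variance $u_\eta^2$, and with mean $\mp u_\eta^2/2$ under the two hypotheses. The Neyman-Pearson lemma bounds the detection probability by $\Phi(u_\eta-z_\alpha)+o(1)$. Letting $\eta\to0$ completes the proof. ∎

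### C. Generalized Mackey-Glass system

The main example of Ref. [5] is of the form

$$\dot x_1=\frac{3x_1(t-\tau_0)}{1+x_1^{10}(t-\tau_0)}\mp x_2,\qquad \dot x_2=-x_1-\tfrac32x_2, \tag{23}$$

with a reported dimension near 13.5 at $\tau_0=10$. Our argument covers either sign. In delayed feedback systems of this kind, the dimension is found to grow roughly linearly with the delay [20]. We observe $x_1$ along a solution that is bounded for all times.

The linear part of Eq. (23) has no imaginary eigenvalue, and the delayed term is bounded. The solution is therefore the convolution of that term with an integrable Green function, and its amplitude has a bound independent of $\tau_0$. The poles of the nonlinearity lie at distance at least $\sin(\pi/10)>1/4$ from the real axis. Lemma 1(i), with $R=1/4$, then provides *one class $\mathcal D(\Omega,M)$ for all delays*. We enlarge $M$ so that the bound is strict.

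Now add white noise to the first equation ($r=0$) or to the second ($r=1$). Solving the linearized system by steps gives

$$L(t,s)=\sum_{j\ge0}(t-s-j\tau_0)_+^{\,j+r}\,a_j(t,s),$$

a finite sum with smooth $a_j$ and $|a_0(s,s)|=1$. Hence Eq. (8) holds with $|v|=1$, and $\Gamma$ does not involve $\tau_0$. The asymptotic number of points (19) is thus the same for every delay, however large the attractor dimension.

For $T\gg b$, Eq. (3) gives $p\simeq1/b$ away from the ends of the window, so that

$$\Gamma^2\simeq\frac{T\,b^{4r+3}}{2\pi(4r+3)} .$$

### D. Simple stochastic systems and the electroencephalogram model

The two purely stochastic examples of Ref. [5] are Itô processes with continuous coefficients and nonzero diffusion. The proof of Result 1(b) applies to them with $r=0$, so they are rejected with probability tending to one.

The electroencephalogram model of Refs. [5,21] contains the factor $|x_6|$. It is analytic only between sign changes of $x_6$, and the preceding results apply on such windows. On an arbitrary window, its output $x_1$ still has a bounded third derivative. For completeness we note that a cruder rule, in the spirit of generalized variations [22], covers this case.

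Fix $\delta>0$ and an integer $\nu\ge1$, and put $\ell=N^{-1/(2\nu+1)}$. Reject determinism if

$$|\langle Y,\chi_\ell^{(\nu)}\rangle|>\ell^{3/4}$$

for some $t_0\le T-\ell$ on the grid of spacing $T2^{-\lfloor\log_2N\rfloor}$. The measurement errors contribute $O_P(\ell\sqrt{\ln N})$, uniformly in $t_0$. A signal with bounded $\nu$th derivative contributes $O(\ell)$, including its sampling error. Such a signal is accepted with probability tending to one.

Suppose instead that $y^{(r)}$, with $r<\nu$, is an Itô process with pathwise bounded drift and a continuous diffusion coefficient that is not identically zero. By Eq. (16), at some dyadic $t_0$ it contributes a term of order $\ell^{r+3/2-\nu}\ge\ell^{1/2}$. The sampling error $O_P(N^{-1/3}\ell^{1-\nu})$ is of smaller order, so the signal is rejected with probability tending to one.

With $\nu=3$ this rule accepts the noiseless $x_1$. It detects white noise added to the equation for $x_2$, or for the Lorenz variable $x_5$. Reference [5] had to discard the coordinate $x_1$ because of its apparent nonstationarity.

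## IV. Discussion

The dimension does not appear in Eq. (19). It can act only indirectly, through the domain of analyticity and through the depth and coupling of the noise. This is consistent with the limits of Refs. [3,4], which concern statistics built from close returns. The present test never needs the trajectory to return.

Equation (19) also bounds the cost of not knowing the system. An observer who knows the equations and the initial state still cannot detect $\sigma=o(\varepsilon)$, because the signal then moves by $o_P(\varepsilon)$. That observer needs at least of order $T\delta^2/\sigma^2$ points. Ignorance of the equations, the state and the dimension together therefore costs at most a factor of order $[\ln(1/\sigma)]^{2r+3/2}$.

The authors of Ref. [5] turned to the natural measure because they did not expect dynamical noise to spoil the smoothness of the signal itself. The proof of Result 1 shows that, for analytic flows without delay, any white noise that affects the signal does so in a derivative of finite order.

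The results have definite limits:

- They concern increasingly fine sampling of a fixed window. They say nothing about maps or about long, coarsely sampled records.
- The level of rule (9) is guaranteed for every $N$, but the detection probabilities are asymptotic for each fixed system. They are not uniform in $r$, and convergence may be slow because $m$ grows only logarithmically.
- The measurement errors in Eq. (2) are independent and Gaussian.
- Noise filtered so strongly that the signal stays in $\mathcal D(\Omega,M')$, with $M'<M$, is not detected. By Lemma 1(ii), no test valid in all dimensions can detect it.

## V. Concluding Remarks

We have shown that determinism can be distinguished from dynamical noise in analytic flows of any dimension, using one scalar series with measurement errors. For weak noise the minimum number of points is given by Eq. (19). It is attained by a least-squares fit with logarithmically many terms, followed by one quadratic form in the residuals. All the results are analytical, and the performance on series of moderate length remains to be examined. The corresponding threshold for windows whose length grows with $N$ is also open.

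## Appendix: How the results depend on precision

Suppose now that the data are exact up to a rounding error, $|Y_i-y(t_i)|\le\varrho$. We use the classical duality between bounded analytic interpolation and residues [23].

Let $\zeta$ map $\Omega$ conformally onto the unit disk, preserving the real axis, and put $\zeta_i=\zeta(t_i)$. Define

$$\mathcal G(t,s)=\ln\Big|\frac{1-\zeta(t)\zeta(s)}{\zeta(t)-\zeta(s)}\Big|,\qquad U(t)=\frac1T\int_0^T\mathcal G(t,s)\,ds,\qquad \kappa=\max_IU .$$

Let $B(\zeta)=\prod_i(\zeta-\zeta_i)/(1-\zeta_i\zeta)$ and $c_i=1/B'(\zeta_i)$. Reject determinism when

$$\Big|\sum_ic_iY_i\Big|>M+\varrho\sum_i|c_i| . \tag{A1}$$

**Result 3.** Rule (A1) never rejects a signal of $\mathcal D(\Omega,M)$. Moreover, consider a system as in Result 2, with $\sigma=e^{-aN}$ and $N\to\infty$.

(a) If $0<a<\kappa$, and $\varrho\le e^{-a'N}$ for some $a'>a$, the rule detects the noise with probability tending to one.

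(b) If $a>\kappa$ and $\sup_\Omega|f|<M$, no test of level $\alpha$ has detection probability above $\alpha+o(1)$, even with $\varrho=0$.

Thus $N_{\min}\sim\kappa^{-1}\ln(1/\sigma)$.

*Proof.* The sum $\sum c_if(t_i)$ is the sum of the residues of $(f\circ\zeta^{-1})/B$. Since $|B|\to1$ at the unit circle, its modulus is at most $M$. This proves the first claim.

Next,

$$|c_i|=(1-\zeta_i^2)\exp\sum_{j\ne i}\mathcal G(t_i,t_j).$$

The function $\mathcal G(t,s)+\ln|t-s|$ is continuous. Riemann sums for this part, and Stirling's formula for the logarithm, give $\ln|c_i|=NU(t_i)+o(N)$ uniformly in $i$.

(a) The variable $\sum c_iZ(t_i)$ is centered Gaussian with standard deviation $\|\mathcal K\|$, where $\mathcal K(s)=\sum c_iL(t_i,s)$. Fix $\eta>0$. Choose an interior point at which $v\neq0$ and $U>\kappa-\eta$, and let $t_i$ be the nearest sampling time.

By Eq. (8), for large $N$, the derivative $\mathcal K^{(r)}$ jumps at $t_i$ by $|c_iv(t_i)|\ge e^{(\kappa-2\eta)N}$. Between sampling times it has Lipschitz constant at most $e^{(\kappa+\eta)N}$. Hence, on an interval of length $e^{-4\eta N}$ to one side of $t_i$, some component of $\mathcal K^{(r)}$ keeps its sign and exceeds $e^{(\kappa-3\eta)N}$ in modulus. Integrating it against a bump function on that interval gives

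$$\|\mathcal K\|\ge C^{-1}e^{(\kappa-3\eta)N}e^{-4\eta(r+1/2)N}.$$

Since $\eta$ is arbitrary, $\sigma\|\mathcal K\|\ge e^{(\kappa-a-o(1))N}$. This dominates $M$, the rounding terms, and the remainder $O_P(\sigma^2)\sum|c_i|$ from Eq. (7). So the rule rejects with probability tending to one.

(b) Let $B_i$ be $B$ without its $i$th factor. The function

$$g(z)=\sum_i\big[y(t_i)-f(t_i)\big]\frac{B_i(\zeta(z))}{B_i(\zeta_i)}$$

interpolates $y-f$, and $\sup_\Omega|g|\le O_P(\sigma)\sum|c_i|=o_P(1)$. By Lemma 1(ii), with probability tending to one, the samples coincide exactly with those of a deterministic signal in the class. Such samples are rejected with probability at most $\alpha$. ∎

For the strip,

$$\kappa=\frac2T\int_0^{T/2}\ln\coth\frac{\pi s}{4b}\,ds ,$$

and $\kappa T\to\pi b$ as $T/b\to\infty$. To leading exponential order, the weakest detectable noise on a long window is therefore $e^{-\pi b/\Delta}$. This is the size that a deterministic spectrum decaying as $e^{-b\omega}$ has at the Nyquist frequency.
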